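\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)}, ref={\rm\arabic*}}
\setlist[enumerate,2]{label=\rm{(\alph*)}, ref={\rm\alph*}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conventions}{Conventions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
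\DeclareMathOperator{\SO}{SO}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ant}{\mathrm{ant}}
\newcommand{\Fl}{\mathrm{Fl}}

\title[Maximal connected algebraic subgroups of $\Bir(X)$]{Maximal connected algebraic subgroups of groups of birational transformations of uniruled varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, in characteristic zero, the maximal connected algebraic subgroups of $\Bir(X)$ for the varieties $X$, of any dimension, whose maximal rationally connected fibration has fibres of dimension at most three. This covers all threefolds, and all fourfolds that are not rationally connected.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

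The ground field $\kk$ is algebraically closed of characteristic zero. For a variety $X$, we write $X\dashrightarrow B$ for the maximal rationally connected fibration, and $r(X)=\dim X-\dim B$. The base $B$ is not uniruled \cite{GHS}, so $\Bir(B)$ has a largest connected algebraic subgroup $\Bir^\circ(B)$, which is an abelian variety \cite{Hanamura}. A \emph{pair} $(G,X)$ consists of a variety $X$ and a connected algebraic subgroup $G\subset\Bir(X)$. It is \emph{maximal} if $G$ lies in no larger connected algebraic subgroup. Pairs are considered up to birational conjugation.

The maximal pairs with $X$ rational were found by Enriques \cite{Enriques} in dimension two and by Umemura \cite{Umemura} in dimension three. Blanc, Fanelli and Terpereau \cite{BFT1,BFT2} recovered Umemura's list by the minimal model program. Fong treated all surfaces in \cite{FongSurfaces}, and in \cite{FongRuled} he found all maximal algebraic subgroups, connected or not, for irrational ruled surfaces. For a curve $C$ of positive genus, Fong \cite{FongBundles} and Fong--Zimmermann \cite{FZ} obtained a list containing the maximal connected algebraic subgroups of $\Bir(C\times\PP^2)$. One of its cases was left undecided, and $\PP^1$-bundles over non-uniruled surfaces were not treated. In higher dimension, one has Demazure's work on subgroups of maximal rank \cite{Demazure}, families of maximal subgroups \cite{FlorisZikas,Kollar}, and subgroups that lie in no maximal one \cite{FongZikas,FFZ,Kollar}. Here we determine the maximal pairs with $r(X)\leq 3$, with no restriction on $B$.

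We do not use the minimal model program. We first show that a maximal group either has a reductive affine part, or has an open orbit without non-constant regular functions (Proposition~\ref{radical}). In the second case, the orbit is a torsor over a smaller homogeneous space. In the first case, once the centralizer is accounted for, the group can only be enlarged by a vector group or by a larger semisimple part (Proposition~\ref{reduction}). Both possibilities can be read off from a torsor over the space of orbits.

We need some notation. A \emph{semi-abelian variety} is an extension of an abelian variety by a torus. An algebraic group $S$ is \emph{anti-affine} if $\OO(S)=\kk$; these groups are classified in \cite{BrionAnti}. Let $N$ be an algebraic group and $W$ be an $N$-torsor over a variety; $W$ may be reducible. We write $\Bir_N(W)$ for the group of $N$-equivariant birational transformations of $W$, and $O\times^NW=(O\times W)/N$ if $N$ acts on $O$. A subgroup $R\subset\Bir_N(W)$ is \emph{admissible} if it is maximal among the semi-abelian subgroups of $\Bir_N(W)$ and has no direct factor $\Gm$. Finally, $T_0\subset \SL_2$ is the diagonal torus.

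\begin{theoremA}\label{A}
A pair $(G,X)$ with $r(X)\leq 3$ is maximal if and only if it is conjugate to one of the following.
\begin{enumerate}
\item\label{A1} $X=E\times^TW$, where $W$ is a variety, $R\subset\Bir(W)$ is admissible with maximal torus $T$, and $E$ is a $T$-torsor over a flag variety $F$, possibly a point. The group $G$ is generated by $R$ and the simply connected cover of $\Aut^\circ(F)$.

\item\label{A2} $X=E\times B$, where $E$ is the $\Gm$-torsor of $\OO_{\PP^1\times\PP^1}(a,-b)$ with $2\leq a\leq b$. The group $G$ is generated by $\SL_2\times\SL_2$, $\Gm$ and $\Bir^\circ(B)$.

\item\label{A3} $X=(\SL_2/T_0)\times^NW$, where $N=\{1,\sigma\}$ is the Weyl group and $W$ is an irreducible $N$-torsor. The group $G$ is generated by $\SL_2$ and an admissible $R\subset\Bir_N(W)$ such that
\begin{enumerate}
\item $\sigma$ does not belong to the maximal torus of $R$;
\item $W$ is not equivariantly birational to any $\Gm\times^{\mu_2}W'$, where $R$ acts through the $\mu_2$-torsor $W'$ and $\sigma$ acts by inversion on $\Gm$.
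\end{enumerate}
The product of such a pair with $(\PGL_2,\PP^1)$ is also allowed.

\item\label{A4} $X=\SL_2\times^{\mu_2}W$, where $W\to B$ is an irreducible double cover. The group $G$ is generated by $\SL_2\times\SL_2$ and an admissible $R\subset\Bir_{\mu_2}(W)$.

\item\label{A5} $X=(\SL_2/\Gamma)\times^NW$, where $\Gamma$ is finite, $N=N_{\SL_2}(\Gamma)/\Gamma$, and $W$ is an $N$-torsor over $B$. The group $G$ is generated by $\SL_2$ and an admissible $R\subset\Bir_N(W)$, and one of the following holds:
\begin{enumerate}
\item $\Gamma$ is binary icosahedral, binary octahedral, or binary dihedral of order at least $16$;
\item $\Gamma$ is binary tetrahedral, or binary dihedral of order $8$ or $12$, and $W$ is non-trivial;
\item $\Gamma$ is cyclic of order at least $3$, and $W$ is irreducible;
\item $|\Gamma|\leq 2$, and the conic bundle $\PP^1\times^NW\to B$ has no $R$-invariant rational section.
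\end{enumerate}

\item\label{A6} $X=S\times^TE$, where $S$ is anti-affine with maximal torus $T$, and $E$ is a $T$-torsor over the open orbit of a maximal connected algebraic subgroup $M\subset\Bir(\PP^m)$, $m\geq0$. Here $M$ is not reductive, or $S$ is not semi-abelian. The group $G$ is the extension of $M$ by $S$ formed by all lifts of elements of $M$ that commute with $S$.

\item\label{A7} $X=S\times^{\Ga}X_1$ and $G=(S\times L)/\Ga$, where $S$ is a non-split extension of an abelian variety by $\Ga$, and one of the following holds:
\begin{enumerate}
\item $L\subset\mathrm{Sp}_4$ is the stabilizer of a vector $e\neq0$, $\Ga$ is the group of transvections along $e$, and $X_1$ is the variety of Lagrangian planes not containing $e$;
\item $L=\GL_2(\kk[\varepsilon])/\kk^*$ with $\varepsilon^2=0$, $\Ga=1+\kk\varepsilon$, and $X_1=\PP(\kk^2\oplus\varepsilon\kk^2)\setminus\PP(\varepsilon\kk^2)$.
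\end{enumerate}
\end{enumerate}
\end{theoremA}

The affine part of $G$ is reductive exactly in the cases \eqref{A1}--\eqref{A5}. The lists of Enriques and Umemura enter only as the groups $M$ in \eqref{A6}. The cases \eqref{A3} and \eqref{A4} are analogues of the Umemura quadric fibrations of \cite{BFT2,FlorisZikas}. The cases (\ref{A5}b)--(\ref{A5}d) do not occur for rational threefolds: there $\SL_2$ is not maximal on any general fibre of $X\dashrightarrow B$, but the twist by $W$ prevents every enlargement. The two groups in \eqref{A7} act on $A\times\PP^3$, where $A=S/\Ga$.

Admissibility is a birational condition that no classification can avoid: for $R=1$ and $N=1$, it says that $W$ is not ruled and that no abelian variety acts on it non-trivially. We do not decide it in general, nor do we decide which varieties in the list are birational to each other. If $W$ is not uniruled, there is exactly one admissible subgroup, the largest abelian variety in $\Bir_N(W)$. Further criteria are given in Section~\ref{examples}. They yield the following two corollaries. The first one is the case of threefolds that was set aside in \cite{FZ}.

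\begin{corollaryA}\label{B}
Let $X$ be a conic bundle over a non-uniruled surface $B$, and let $A=\Bir^\circ(B)$. A pair $(G,X)$ is maximal if and only if, up to conjugation, one of the following holds:
\begin{enumerate}
\item $G=\PGL_2\times A$ and $X=\PP^1\times B$;
\item $B=A$, and $G$ is a non-split extension of $A$ by $\Ga$ acting on itself;
\item\label{B3} $G$ is a non-split extension of $A$ by $\Gm$;
\item $G$ is maximal among the abelian varieties in $\Bir(X)$, and $X\to B$ has no $G$-invariant rational section.
\end{enumerate}
Each extension in \eqref{B3} has exactly one faithful action on $B\times\PP^1$ that lifts the action of $A$, up to conjugation.
\end{corollaryA}

\begin{corollaryA}\label{C}
Let $C$ be a curve of genus at least two, and let $K=\kk(C)$. Up to conjugation, the maximal connected algebraic subgroups of $\Bir(C\times\PP^3)$ are:
\begin{enumerate}
\item\label{C1} $\Aut^\circ(F)$ acting on $F\times C$, where $F$ is a flag variety of dimension three;
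\item\label{C2} $\PGL_2$ acting on $\PP^1\times W$, for each non-ruled threefold $W$, if any, such that $\PP^1\times W$ is birational to $C\times\PP^3$;
\item\label{C3} the groups of Theorem~\ref{A}\eqref{A2} with $B=C$;
\item\label{C4} $\SO_3$ acting on $\{x^2-yz=h(t)\}$, where $h\in K[t]$ is square-free of degree at least three;
\item\label{C5} $\PGL_2\times\SO_3$ acting on $\PP^1\times\{x^2-yz=h\}$, and $\SO_4$ acting on $\{xw-yz=h\}$, where $h\in K$ is not a square;
\item\label{C6} the image of $\SL_2$ acting on the $K$-form of $\SL_2/\Gamma$ given by a homomorphism $\rho\colon\mathrm{Gal}(\overline K/K)\to N/N^\circ$. Here $\Gamma$ is finite of order at least three, $N=N_{\SL_2}(\Gamma)/\Gamma$, and $\rho$ must be non-trivial unless $\Gamma$ is as in Theorem~\ref{A}{\rm(\ref{A5}a)}.
\end{enumerate}
\end{corollaryA}

For an irrational ruled surface, the maximal algebraic subgroups have dimension at most four \cite{FongRuled}. This is a special case of our last result, which holds for all values of $r(X)$. A point counts as an abelian variety.

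\begin{theoremA}\label{D}
Let $X$ be a variety and $r=r(X)$.
\begin{enumerate}
\item\label{D1} Let $G\subset\Bir(X)$ be maximal among algebraic subgroups, or among connected ones. If $B$ is not birational to an abelian variety, then the affine part of $G^\circ$ is reductive, and
$\dim G\leq r(r+2)+\dim\Bir^\circ(B)$.
\item\label{D2} A pair $(G,X)$ with $G$ solvable is maximal if and only if $G$ is admissible, or $G$ is an anti-affine group acting on itself.
\end{enumerate}
\end{theoremA}

\begin{conventions}
Varieties are irreducible, and are replaced with invariant dense open subsets when convenient. In particular, the torsors $W$ are only given over dense open subsets of their bases. A flag variety is a projective homogeneous space of a semisimple group. We write $Q^3$ for the smooth quadric threefold, $\Fl$ for the variety of flags in $\PP^2$, and $R_u$ for the unipotent radical. Stabilizers in a semisimple group are often described in its simply connected cover.
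\end{conventions}

\section{Preliminaries}

\subsection{Regularization and quotients}

We use the following standard facts. An algebraic subgroup $G\subset\Bir(X)$ acts regularly on a birational model of $X$ \cite{Weil}, which can be taken smooth and projective \cite{BrionModels}. We write $X/G$ for a model of $\kk(X)^G$. After shrinking $X$, the fibres of $X\to X/G$ are the orbits. If $G$ is connected, linear and solvable, then $X$ is birational to the product of $X/G$ with a projective space \cite{Rosenlicht,Matsumura}.

A connected algebraic group $G$ has a largest connected affine subgroup $G_\aff$ and a largest anti-affine subgroup $G_\ant$. The latter is central, $G/G_\aff$ is an abelian variety, and $G=G_\aff G_\ant$ \cite{Rosenlicht,BSU}. The group $G$ is semi-abelian if and only if it contains no $\Ga$. If $G_\aff$ is reductive, then
\[
G=DR,
\]
where $D$ is the derived subgroup, which is semisimple, and $R$ is the connected centre, which is semi-abelian. \emph{The expression $G=DR$ always refers to this situation}, and $T$ is then the maximal torus of $R$.

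If $(G,X)$ is a pair, then $G$ acts on $B$ through $\Bir^\circ(B)$. The kernel acts trivially on the Albanese variety of $X$, so it is affine \cite{Matsumura}, and its identity component is $G_\aff$. Hence the orbits of a connected linear subgroup have dimension at most $r(X)$. In case of equality, the quotient is $B$.

The next lemma is the classical method of relative sections; see \cite{PV}.

\begin{lemma}\label{normalform}
Let a connected linear algebraic group $D$ act on $X$ with general stabilizers conjugate to $H$, and let $N=N_D(H)/H$. After shrinking $X$, the fixed locus $W=X^H$ is an $N$-torsor over $X/D$, and $X=(D/H)\times^NW$. The $D$-equivariant rational maps $X\dashrightarrow Z$ correspond to the $N$-equivariant rational maps $W\dashrightarrow Z^H$. In particular, the centralizer of $D$ in $\Bir(X)$ is $\Bir_N(W)$.
\end{lemma}

\begin{proof}
We may assume that all stabilizers are conjugate to $H$. Each orbit meets $W$ in one free $N$-orbit. So $(D/H)\times^NW\to X$ is bijective, hence birational. The domain of an equivariant rational map is $D$-stable, so the map can be restricted to $W$ and is determined by its restriction.
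\end{proof}

\begin{lemma}\label{flag}
\leavevmode
\begin{enumerate}
\item\label{flag1} Let $(G,X)$ be a pair, and $D\subset G$ be a connected semisimple normal subgroup with complete general orbits. Then $(G,X)=(D\times G_1,F\times Y)$, where $F$ is a flag variety of $D$ and $(G_1,Y)$ is a pair.
\item\label{flag2} Let $F$ be a flag variety and $Y$ a variety. Then $\Aut^\circ(F)$ is normal in every connected algebraic subgroup of $\Bir(F\times Y)$ that contains it.
\item\label{flag3} The pair in \eqref{flag1} is maximal if and only if $D=\Aut^\circ(F)$ and $(G_1,Y)$ is maximal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Parabolic subgroups are self-normalizing and form finitely many conjugacy classes, and $G$ is generated by $D$ and its centralizer. Apply Lemma~\ref{normalform}.

(2) The group $D=\Aut^\circ(F)$ is semisimple; let $\mathfrak d_i$ be the simple factors of its Lie algebra. Let $G'\supset D$. The elements of $\Lie G'$ are rational vector fields. The union of their polar loci is $D$-stable, so they are regular on $F\times Y_0$ for a smooth affine open subset $Y_0\subset Y$. The space of vector fields on $F\times Y_0$ is $\bigoplus_i\mathfrak d_i\otimes\OO(Y_0)\oplus H^0(Y_0,\mathcal T_{Y_0})$. Taking isotypic components gives $\Lie G'=\bigoplus_i\mathfrak d_i\otimes A_i\oplus\mathfrak c$, where $\mathfrak c$ commutes with $D$. As $\Lie G'$ is closed under brackets, each $A_i$ is a finite-dimensional subalgebra of the domain $\OO(Y_0)$. Thus $A_i=\kk$.

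(3) This follows from (1) and (2).
\end{proof}

\subsection{Generalities on semisimple groups with small orbits}

The following list is classical; we include a proof.

\begin{lemma}\label{orbits}
Let a simply connected semisimple group $D$ act transitively, with finite kernel, on a variety $O$ of dimension at most three. Then $(D,O)=(D_1\times D_2,F\times O_2)$, where $F$ is a flag variety of $D_1$, and $(D_2,O_2)$ is trivial or one of the following:
\begin{enumerate}
\item\label{orb1} $\SL_2$, $\SL_3$ or $\SL_2\times\SL_2$, acting on a $\Gm$-torsor over $\PP^1$, $\PP^2$ or $\PP^1\times\PP^1$, respectively;
\item\label{orb2} $\SL_2$ acting on $\SL_2/H$, where $H$ is $T_0$, its normalizer $N(T_0)$, or a finite group;
\item\label{orb3} $\SL_2\times\SL_2$ acting on $\SL_2$ or $\PGL_2$ by left and right multiplication.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $\dim O$ and Lemma~\ref{flag}\eqref{flag1}, we may assume that $D\neq1$ and that no simple factor has complete orbits. Write $O=D/H$.

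Suppose that $H$ is reductive. It acts on the tangent space at the base point with finite kernel, and preserves the non-degenerate form induced by the Killing form. So $\Lie H\subset\mathfrak{so}_3$ and $\dim D\leq6$. If $D=\SL_2$, we get \eqref{orb2}. Otherwise $D=\SL_2\times\SL_2$, and $\Lie H=\mathfrak{so}_3$ is not an ideal. Then $H^\circ$ is conjugate to the diagonal, and we get \eqref{orb3}.

Suppose that $H$ is not reductive. By \cite{BorelTits}, it lies in a proper parabolic subgroup $P$, and $H\neq P$. Let $D''$ be the product of the simple factors contained in $P$. It acts on $P/H$ with finite kernel.

If $\dim D/P=2$, then $P/H$ is $\Gm$ or $\mathbb A^1$, and $D''=1$. The first case gives \eqref{orb1}. In the second case, the image of $P$ in $\Aut(\mathbb A^1)$ contains the translations. This is impossible for $D=\SL_3$, where $[P,P]$ is perfect and $P/[P,P]$ is a torus. For $D=\SL_2\times\SL_2$, the group $P$ is a product of two Borel subgroups. One of them maps onto $\Aut(\mathbb A^1)$, which has trivial centre, so the other acts trivially. Then a factor of $D$ has complete orbits, contrary to our assumption.

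If $\dim D/P=1$, then $D=\SL_2\times D''$ and $P=P_0\times D''$ with $P_0$ a Borel subgroup. If $D''=1$, then $H\supset R_u(P_0)$, and we get \eqref{orb1}. Otherwise, by induction, $D''=\SL_2$ is transitive on the surface $P/H$, which is $\SL_2/T_0$, $\SL_2/N(T_0)$ or a $\Gm$-torsor over $\PP^1$. The group $P_0$ acts on this surface and commutes with $D''$. It acts non-trivially, since the orbits of the first factor are not complete. Hence the surface is a $\Gm$-torsor on which $P_0$ acts by a character, and we get \eqref{orb1}.
\end{proof}

Let $D\subset\Bir(X)$ be semisimple, with $r(X)\leq3$. Its normal subgroups over any extension of $\kk$ are defined over $\kk$, so $D$ acts faithfully on the geometric generic orbit. By Lemma~\ref{orbits}, the stabilizer of this orbit is conjugate to a subgroup defined over $\kk$. Thus the general stabilizers are conjugate, and Lemma~\ref{normalform} applies.

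\subsection{Reduction of cases}

Recall that a reductive group, connected or not, has a fixed point whenever it acts on an affine space by affine maps. The image of a subgroup of a semi-abelian variety in a linear algebraic group is reductive.

\begin{lemma}\label{averaging}
Let $G\subset\Bir(X)$ be an algebraic subgroup, not necessarily connected.
\begin{enumerate}
\item\label{av1} Let $\pi\colon X\to Y$ be a $G$-equivariant affine bundle. Assume that the stabilizer $G_y$ has a fixed point in $\pi^{-1}(y)$ for general $y$. Then $\pi$ has a $G$-equivariant rational section.
\item\label{av2} Let $V\neq0$ be a vector group that is normal in an algebraic subgroup containing $G$. Assume that $G_y$ has a fixed point in the fibre over a general $y\in X/V$. Then some subgroup $\Gm\subset\Bir(X)$ commutes with $G$ and acts on $V$, by conjugation, with weight one.
\end{enumerate}
\end{lemma}

\begin{proof}
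(1) Let $K=\kk(Y)^G$. The geometric generic fibre of $Y\to Y/G$ is an orbit of $G_{\overline K}$, and a fixed point of a stabilizer gives an equivariant section over this orbit. The barycentre of its finitely many Galois conjugates is an equivariant section defined over $K$.

(2) After shrinking, $X\to X/V$ is a torsor under the $G$-linearized vector bundle with fibres $V/V_x$. By (1), it is equivariantly birational to this vector bundle. Take the group of homotheties.
\end{proof}

\begin{lemma}\label{semiabelian}
Let $W$ be a variety and $R\subset\Bir(W)$ be semi-abelian.
\begin{enumerate}
\item\label{sa1} The action is generically free, and every character of $R$ is the weight of a non-zero rational function. If $R=\Gm\times R_1$, then $(R,W)$ is a product $(\Gm\times R_1,\Gm\times W_1)$.
\item\label{sa2} Let $N\subset\Bir(W)$ be finite, and let $R$ be maximal among the semi-abelian subgroups of $\Bir_N(W)$. Then $R$ contains every connected algebraic subgroup of $\Bir_N(W)$ that commutes with $R$.
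\end{enumerate}
\end{lemma}

\begin{proof}
(1) The geometric generic stabilizer is the closure of its torsion points. So it is defined over $\kk$, and is therefore trivial. A character of $R$ then defines a $\Gm$-torsor over $W/R$, which is generically trivial by Hilbert's Theorem~90. This gives the function. For the last assertion, take $W_1=W/\Gm$ and a function whose weight is the first projection.

(2) Such a subgroup is contained in $R$ if it is semi-abelian. Otherwise it contains a group $V=\Ga$. Lemma~\ref{averaging}\eqref{av2}, applied to $RN$, gives a torus that commutes with $RN$ but not with $V$. By maximality this torus lies in $R$, which commutes with $V$. This is a contradiction.
\end{proof}

\begin{lemma}\label{conic}
Let a semi-abelian variety $R$ act equivariantly on a conic bundle. The following are equivalent: there is an invariant rational section; there are two such sections; $\Gm$ acts non-trivially on the fibres and commutes with $R$; one of $\Gm$, $\Ga$ does so.
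\end{lemma}

\begin{proof}
Given one section, apply Lemma~\ref{averaging}\eqref{av1} to its complement to get a second. Two sections are the source and the sink of a canonical action of $\Gm$. Conversely, the fixed point of $\Ga$, or the sink of $\Gm$, on the generic fibre is an invariant section.
\end{proof}

\begin{definition}
A pair $(G,X)$ is \emph{saturated} if $G$ contains every connected algebraic subgroup of $\Bir(X)$ that commutes with $G$.
\end{definition}

A maximal pair is saturated. If $G=DR$ and $X=(D/H)\times^NW$ is as in Lemma~\ref{normalform}, then saturation means that $R$ contains every connected algebraic subgroup of $\Bir_N(W)$ commuting with $R$. In particular, $R$ is then maximal among the semi-abelian subgroups of $\Bir_N(W)$.

\begin{proposition}\label{reduction}
Let $(G,X)$ be a saturated pair with $G=DR$. If it is not maximal, then one of the following holds:
\begin{itemize}
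\item[\rm(V)] $G$ lies in an algebraic subgroup $V\rtimes G$, where $V\neq0$ is a vector group and a simple $G$-module;
\item[\rm(S)] $D$ is strictly contained in a connected semisimple subgroup $D'\subset\Bir(X)$ that commutes with $R$.
\end{itemize}
In case {\rm(V)}, let $x\in X$ be general, with image $y\in X/V$. If $R_u(D_y)\subset D_x$, then some subgroup $\Gm\subset R$ acts on $V$ with weight one, and it is a direct factor of $R$.
\end{proposition}

\begin{proof}
Let $G\subsetneq G'$ with $G'$ connected. If $G$ normalizes a non-trivial unipotent subgroup of $G'$, then a simple submodule of the centre of this subgroup gives (V). Assume that there is no such subgroup. Then $G'_\aff$ is reductive. For a cocharacter $\lambda$ of $T$, the elements $g\in G'_\aff$ with $\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}=1$ form a unipotent group normalized by $G$. It is trivial for all $\lambda$, so $T$ is central in $G'$. Hence $R=TR_\ant$ is central as well. By saturation, $R$ is the whole connected centre of $G'$. Thus $G'=D'R$, which gives (S).

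For the last assertion, the fixed locus of $R_u(D_y)$ in the fibre over $y$ is an affine subspace containing $x$, and it is stable under $G_y$. The group $G_y/R_u(D_y)$ is an extension of a subgroup of the semi-abelian variety $G/D$ by a reductive group. So it has a fixed point in this subspace. Lemma~\ref{averaging}\eqref{av2} gives a group $\Gm$, which lies in $R$ by saturation. By Schur's lemma, $R$ acts on $V$ by a character, and this character is a retraction of $R$ onto $\Gm$.
\end{proof}

\section{Maximal pairs}

\subsection{The unipotent radical}

For ruled surfaces, Fong enlarges a group by allowing more and more poles in its translations along the fibres \cite[Lemma 3.1]{FongRuled}. Koll\'ar \cite{Kollar} relates such enlargements, for $\PP^1$-bundles in any dimension, to invariant divisors on the base. The first step of the next proof is a general form of this idea.

\begin{proposition}\label{radical}
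Let $G\subset\Bir(X)$ be maximal among algebraic subgroups, or among connected ones. If $(G^\circ)_\aff$ is not reductive, then $G$ has an open orbit $X_0$, and $\OO(X_0)=\kk$.
\end{proposition}

\begin{proof}
It suffices to show that $\OO(X)=\kk$ for every model $X$ on which $G$ acts regularly. Indeed, an invariant rational function is regular on some such model, so there is then an open orbit, which is itself a model.

Let $V$ be a simple $G$-submodule of the centre of the unipotent radical. Let $A\subset\OO(X)^V$ be a finite-dimensional $G$-submodule. The vector group $V\otimes A$ acts on $X$ by $(v\otimes f)\cdot x=(f(x)v)\cdot x$, and this extends to an action of $(V\otimes A)\rtimes G$. By maximality, the image of this group is $G$. For $v\neq0$, the subgroup $v\otimes A$ acts faithfully, so $\dim A\leq\dim G$. Since $\OO(X)^V$ is a union of such submodules, it is a finite-dimensional domain. Thus $\OO(X)^V=\kk$.

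Suppose that $\OO(X)\neq\kk$. As $V$ is unipotent, $(\OO(X)/\kk)^V$ is non-zero. The map $f\mapsto(v\mapsto v\cdot f-f)$ embeds this $G$-module in $V^*$, and is onto because $V$ is simple. The corresponding functions define a $G$-equivariant morphism from $X$ to an affine space on which $V$ acts simply transitively. Let $Y$ be a fibre and $G_0$ be its stabilizer. Then $G=V\rtimes G_0$ and $X=V\times Y$, with $G_0$ acting diagonally. So $G$ is strictly contained in the product of $\Aut(\PP(V\oplus\kk))$ with the image of $G_0$ in $\Aut(Y)$. This product is connected if $G$ is, and we have a contradiction.
\end{proof}

\subsection{Homogeneous spaces without regular functions}

For the role of anti-affine groups in homogeneous bundles over abelian varieties, see \cite{BrionBundles,Laurent}.

\begin{lemma}\label{torsor}
Let a connected algebraic group $G$ act faithfully and transitively on $X$, with $\OO(X)=\kk$. Put $S=G_\ant$, $M=G/S$ and $Y=X/S$.
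\begin{enumerate}
\item\label{tor1} The map $X\to Y$ is an $S$-torsor, and $M$ acts faithfully on $Y$. The group $G$ consists of all automorphisms of $X$ that commute with $S$ and induce an element of $M$.
\item\label{tor2} If $G'\supset G$ is a connected algebraic subgroup of $\Bir(X)$, then its open orbit $X'$ contains $X$, $\OO(X')=\kk$, and $G'_\ant=S$. Hence $(G,X)$ is maximal if $(M,Y)$ is.
\item\label{tor3} The converse holds if $X\simeq S\times^TE$, where $T$ is the maximal torus of $S$ and $E$ is a $T$-torsor over $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The central subgroup $S$ acts freely, since $G$ is transitive and faithful. The variety $Y$ is homogeneous under $G_\aff$, hence unirational, and $\OO(Y)=\kk$. A morphism $Y\to S$ is therefore constant modulo $S_\aff$, and then constant. So $S$ is the full automorphism group of the torsor, which proves the claims.

(2) The first two assertions are clear. The group $S\subset G'_\ant$ is central in $G'$. As in (1), $G'/S$ acts faithfully on the unirational variety $X'/S$. So $G'/S$ is affine, and $G'_\ant=S$.

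(3) Let $M\subsetneq M'$ with $M'$ connected, and let $Y'\supset Y$ be the open orbit of $M'$. The torsor $E$ extends to a $T$-torsor $E'$ on the smooth variety $Y'$. The group $M'$ is linear, so a finite cover of it acts on $E'$ \cite{KKLV}. Together with $S$, it generates a connected algebraic group $G'$ acting on $S\times^TE'$, with $G'/S=M'$. By (1), $G\subsetneq G'$.
\end{proof}

The construction in the proof of \eqref{tor3} also shows that the groups in Theorem~\ref{A}\eqref{A6} are connected algebraic extensions of $M$ by $S$.

\begin{proposition}\label{nonreductive}
In the situation of Lemma~\ref{torsor}, assume that $r(X)\leq3$ and that $G_\aff$ is not reductive. Then $Y$ is rational, and either $X\simeq S\times^TE$ as in Lemma~\ref{torsor}\eqref{tor3}, or $(G,X)$ is as in Theorem~\ref{A}\eqref{A7}. The pairs in Theorem~\ref{A}\eqref{A7} are maximal.
\end{proposition}

\begin{proof}
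An orbit of $G_\aff$ maps onto $Y$ and is stable under $S_\aff$, so $\dim Y+\dim S_\aff\leq3$. Since $S_\aff$ or $M$ is not reductive, $F=Y/R_u(M)$ has dimension at most two. It is homogeneous under a reductive group, and $\OO(F)=\kk$. The derived subgroup is transitive on $F$, as otherwise $F$ would map onto a non-trivial torus. The non-complete surfaces in Lemma~\ref{orbits} are quasi-affine, so $F$ is a flag variety. In particular, $Y$ is rational.

The stabilizer in $G_\aff$ of a point of $Y$ is an extension of a parabolic subgroup by a unipotent group. So it is connected and linear, and it acts trivially on the fibre of $X/S_\aff\to Y$, which is a torsor under the abelian variety $A=S/S_\aff$. Thus $X/S_\aff=A\times Y$. The preimage $X_1$ of $\{0\}\times Y$ is a $G_\aff$-equivariant $S_\aff$-torsor over $Y$, and $X=S\times^{S_\aff}X_1$.

Write $S_\aff=T\times U$ with $U$ a vector group. If the $U$-torsor $X_1/T$ is trivial, then $X\simeq S\times^TE$. Assume that it is not. As $H^1(F,\OO_F)=0$, we have $Y\neq F$. As $\OO(Y)=\kk$, the variety $F$ is then not a point. Hence $F=\PP^1$, $\dim Y=2$ and $S_\aff=\Ga$.

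Now $Y\to\PP^1$ is a torsor under a line bundle $\OO(n)$, and $R_u(M)\neq1$ acts by translations. So $n\geq0$ and $Y$ is the total space of $\OO(n)$. Moreover $n\geq1$, since $\OO(Y)=\kk$. Put $V_n=H^0(\PP^1,\OO(n))$. The subgroup $M\subset V_n\rtimes(\GL_2/\mu_n)$ maps onto $\PGL_2$ and meets $V_n$ non-trivially. It is therefore the whole group, or the image $M_n$ of $V_n\rtimes\SL_2$. The class of $X_1$ is a non-zero $M$-invariant element of
\[
H^1(Y,\OO_Y)=\bigoplus_{j\geq1}H^1(\PP^1,\OO(-jn)).
\]
The $j$-th summand has dimension $jn-1$, and is a simple $\SL_2$-module if it is non-zero. So $n\in\{1,2\}$, and the class spans the summand with $jn=2$. The homotheties act on this line with non-zero weight. Consequently $M=M_n$, and $X_1$ is unique up to a homothety of $Y$. By Lemma~\ref{torsor}\eqref{tor1}, the pair $(G,X)$ is determined by $S$ and $n$.

Both values of $n$ occur. In (\ref{A7}a), the map $\Lambda\mapsto\Lambda\cap e^\perp$ makes $X_1$ a $\Ga$-torsor over $\PP(e^\perp)\setminus\{[e]\}$, the total space of $\OO(1)$. In (\ref{A7}b), $X_1$ is a $\Ga$-torsor over $\PP^1(\kk[\varepsilon])$, the total space of $\OO(2)$. In both cases $L$ is transitive, and $X_1$ is the complement of a line in $Q^3$ or $\PP^3$. Thus $\OO(X_1)=\kk$, and the torsor is non-trivial. The $S$-torsor $X\to Y$ is non-trivial too, because a section would lie in a fibre of $X\to A$.

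Finally, let $G'$ be a connected algebraic group containing one of these two groups. By Lemma~\ref{torsor}\eqref{tor2}, the discussion above applies to $G'$. Its $S$-torsor is non-trivial and $T=1$, so $G'/S\simeq M_{n'}$ with $n'\in\{1,2\}$. An inclusion $M_n\subset M_{n'}$ forces $n=n'$, so $G'=G$.
\end{proof}

\subsection{Torus bundles over flag varieties}

\begin{proposition}\label{horomax}
The pairs in Theorem~\ref{A}\eqref{A1} are maximal, for any value of $r(X)$. So are the pairs in Theorem~\ref{A}\eqref{A2}.
\end{proposition}

\begin{proof}
In \eqref{A2}, put $W=\Gm\times B$ and $R=\Gm\times\Bir^\circ(B)$. A semi-abelian group $R'\supset R$ acts generically freely on $W$, so $R'/\Gm$ acts faithfully on $B$, and $R'=R$. Thus in both cases $X=E\times^TW$ and $G=DR$, where $R$ is maximal among the semi-abelian subgroups of $\Bir(W)$.

Let $x\in X$ be general, and let $P\subset D$ be the stabilizer of its image in $F$. Then $[P,P]\subset D_x\subset P$, so $P$ is the normalizer of $D_x$. A birational map that commutes with $D$ therefore preserves each fibre of $X\to F$, and it is determined by its restriction to one fibre $W$. By Lemma~\ref{semiabelian}\eqref{sa2}, the pair is saturated. We exclude the two cases of Proposition~\ref{reduction}.

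In case (S), the group $D'$ acts on $X/T=F\times(W/T)$. The kernel consists of automorphisms of a $T$-torsor, so it is commutative, hence finite. By Lemma~\ref{flag}\eqref{flag2}, $D$ is normal in $D'$. The other simple factors of $D'$ commute with $G$, contrary to saturation.

In case (V), we have $R_u(D_y)\subset D_x$, because $D_x$ contains a maximal unipotent subgroup of $D$. So a direct factor $\Gm$ of $R$ acts on $V$ with weight one. This is excluded in \eqref{A1}.

In \eqref{A2}, the elements of $\Lie V$ are then vector fields of non-zero weight, regular on $E\times B_0$ for some open $B_0\subset B$. It remains to see that $E$ has no function and no vector field of non-zero weight. These are the sections of $\mathcal L^m$ and $\mathcal A\otimes\mathcal L^m$ with $m\neq0$, where $\mathcal L=\OO(a,-b)$ and $\mathcal A=\mathcal T_E/\Gm$ is the Atiyah bundle. Let $\ell$ be a line of either ruling of $\PP^1\times\PP^1$. As $\deg\mathcal L|_\ell\neq0$, the Atiyah bundle of $\mathcal L|_\ell$ is the non-split extension $\OO(1)^{\oplus2}$ of $\OO(2)$ by $\OO$. Hence $\mathcal A|_\ell$ is an extension of $\OO$ by $\OO(1)^{\oplus2}$. On the lines of one ruling, $\mathcal L^m$ has degree at most $-2$. So all these sections vanish.
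\end{proof}

\begin{proposition}\label{horoconverse}
Let $(G,X)$ be a maximal pair with $G=DR$ and $r(X)\leq3$, whose general $D$-orbit $O$ is as in Lemma~\ref{orbits}\eqref{orb1}. Then it is as in Theorem~\ref{A}\eqref{A1} or \eqref{A2}.
\end{proposition}

\begin{proof}
The orbit $O$ is a torsor under $N=\Gm$ over a flag variety $F$, and $X=O\times^NW$ by Lemma~\ref{normalform}. By saturation, $N\subset T$, and $R$ is maximal among the semi-abelian subgroups of $\Bir(W)$. If $R$ has no direct factor $\Gm$, we get \eqref{A1} with $E=O\times^NT$.

Otherwise $(R,W)=(\Gm\times R_1,\Gm\times W_1)$ by Lemma~\ref{semiabelian}\eqref{sa1}. Then $X\to O\times^NW_1$ is the pullback of the $\Gm$-torsor $O\times^N\Gm$ over $F$. Let $\mathcal L$ be the associated line bundle on $F$. The vector groups $H^0(F,\mathcal L)$ and $H^0(F,\mathcal L^{-1})$ each act birationally on $X$, by translations along the fibres, and they are normalized by $G$. By maximality, both vanish. So $F=\PP^1\times\PP^1$ and, up to inversion, $\mathcal L=\OO(a,-b)$ with $a,b>0$.

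Now $\dim O=3$, so $W/N=B$ and $T=N$. Thus $X=O\times B$, where $O$ is the torsor of $\mathcal L$, and $R_1=\Bir^\circ(B)$. Exchanging the two factors and inverting $\mathcal L$ exchanges $a$ and $b$. If $b=1$, then $O$ is the complement of the zero section in the vector bundle $\OO_{\PP^1}(a)\otimes\kk^2$. The sections of this bundle act by translations and enlarge $G$. Hence $a,b\geq2$.
\end{proof}

\subsection{Quadric fibrations and forms of $\SL_2/\Gamma$}

Suppose that $G=DR$ with $D$ of type $A_1$. By a \emph{Borel map} we mean a $G$-equivariant rational map from $X$ to the variety $\PP^1$ of Borel subgroups of $D$. In the notation of Lemma~\ref{normalform}, it is an $R$-invariant and $N$-equivariant rational map $W\dashrightarrow(\PP^1)^H$.

Through its irreducible representations, $\SL_2$ acts with an open orbit on $\PP^2$, $\Fl$, $\PP^3$ and $Q^3$. The stabilizers are, respectively, $N(T_0)$, the binary dihedral groups of orders $8$ and $12$, and the binary tetrahedral group. Indeed, they are the stabilizers of a pair of points of $\PP^1$, of two harmonic pairs, of a triple, and of an equianharmonic quadruple. We call these four actions \emph{principal}.

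\begin{lemma}\label{rankone}
Let $(G,X)$ be a saturated pair with $r(X)\leq3$ and $G=DR$, where $D$ has type $A_1$. Assume that $R$ has no direct factor $\Gm$, that there is no Borel map, and that the pair is not maximal. Then one of the following holds:
\begin{enumerate}
\item\label{ro1} $X=F\times Y$, where $D$ acts only on $F$, by a principal action, and $R$ acts only on $Y$;
\item\label{ro2} for some subgroup $\Gm\subset R$, the general stabilizer of $D$ on $X/\Gm$ is $N(T_0)$;
\item\label{ro3} $X=\SL_2\times^{\mu_2}W'$, where $D$ acts on $\SL_2$ by conjugation and $R$ acts on $W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{reduction}. In case (V), we must have $R_u(D_y)\neq1$, because $R$ has no direct factor $\Gm$. But then $x\mapsto N_D(R_u(D_y))$ is a Borel map. So (S) holds. By saturation, $D$ has finite centralizer in any semisimple group $D'\supset D$ that commutes with $R$. Write $X=O'\times^{N'}W'$, where $O'$ is the general orbit of $D'$.

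Suppose that a factor $D_1$ of $D'$ has type $A_1$, and that its general stabilizers contain a non-trivial unipotent subgroup. These stabilizers define a $D'R$-equivariant rational map to the flag variety $\PP^1$ of $D_1$. If $D$ projects non-trivially to $D_1$, this is a Borel map. Otherwise $D_1$ centralizes $D$. Both are excluded. Since $D'\neq D$, Lemma~\ref{orbits} leaves the following possibilities for $O'$: the flag varieties $\PP^2$, $\Fl$, $\PP^3$, $Q^3$; the groups $\PGL_2$ and $\SL_2$; a $\Gm$-torsor over $\PP^2$.

If $O'$ is a flag variety $F$, or $O'=\PGL_2\subset F=\PP^3$, then $N'=1$ and $X$ is birational to $F\times W'$. We may then replace $D'$ with $\Aut^\circ(F)$. A subgroup of type $A_1$ with finite centralizer in $\SL_3$, $\SL_4$ or $\SO_5$ is irreducible, so we get \eqref{ro1}.

If $O'$ is a $\Gm$-torsor over $\PP^2$, then $N'=\Gm$ commutes with $G$, so $N'\subset R$. Again $D$ is irreducible in $\SL_3$, and $X/N'=\PP^2\times B$. This gives \eqref{ro2}.

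If $O'=\SL_2$, then $D$ is not a factor of $D'$. So it is conjugate to the diagonal, which gives \eqref{ro3}.
\end{proof}

In the next three propositions, $X=(D/H)\times^NW$ is as in Lemma~\ref{normalform}, $r(X)\leq3$, and $G=DR$ for a semi-abelian subgroup $R\subset\Bir_N(W)$.

\begin{proposition}\label{quadric2}
Let $D/H=\SL_2/T_0$. Then $(G,X)$ is maximal if and only if $W$ is irreducible, $R$ is admissible, and conditions {\rm(a)} and {\rm(b)} of Theorem~\ref{A}\eqref{A3} hold.
\end{proposition}

\begin{proof}
Identify $O=\SL_2/T_0$ with the quadric $\{x^2-yz=1\}\subset\kk^3$, on which $\sigma$ acts by $-1$. Assume that the pair is maximal, so that $R$ is maximal among the semi-abelian subgroups of $\Bir_N(W)$. If one of the other conditions fails, we enlarge $G$ as follows.

If $W$ is reducible, then $X=O\times(W/N)$, and $\PGL_2\times\PGL_2$ acts on $\PP^1\times\PP^1\supset O$.

Suppose that $R=\Gm\times R_1$. Let $f\in\kk(W)^*$ have the first projection as its weight. Replacing $f$ with $f+\sigma f$ or $f-\sigma f$, we may assume that $\sigma f=\pm f$. Then $W$ is birational to $\mathbb A^1\times W_1$, with coordinate $f$ on $\mathbb A^1$. Let $V\subset\OO(O)$ be the space of constants if $\sigma f=f$, and of linear forms if $\sigma f=-f$. The maps $f\mapsto f+v$, with $v\in V$, act on $O\times\mathbb A^1\times W_1$ and commute with $\sigma$. They form a vector group acting on $X$ and normalized by $G$.

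If $\sigma\in T$, then $\sigma=-1$ in some subgroup $\Gm\subset T$. Now $O\times^N\Gm$ is open in $\kk^3$, so $X$ is open in $\kk^3\times^{\Gm}W$, on which $\SL_3\times R$ acts.

If $W=\Gm\times^{\mu_2}W'$ as in (b), let $\SL_2$ act on $\SL_2\times^{\mu_2}W'$ by conjugation. The fixed locus of $T_0$ is $T_0\times^{\mu_2}W'=W$, and $\sigma$ inverts $T_0$. By Lemma~\ref{normalform}, this variety is equivariantly birational to $X$, and $\SL_2\times\SL_2\times R$ acts on it.

Conversely, assume the conditions. The pair is saturated by Lemma~\ref{semiabelian}\eqref{sa2}. There is no Borel map, since $W$ is irreducible and $\sigma$ exchanges the two points of $(\PP^1)^{T_0}$. We go through the cases of Lemma~\ref{rankone}. Case \eqref{ro1} has the wrong stabilizer. In case \eqref{ro2}, $X/\Gm=(O\times W/\Gm)/\sigma$, so $\sigma$ must act trivially on $W/\Gm$. Being an involution of a $\Gm$-torsor, it equals $-1\in\Gm$, contrary to (a). Case \eqref{ro3} contradicts (b), by the computation of the fixed locus above.
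\end{proof}

\begin{proposition}\label{quadric3}
Let $D/H=\SL_2$, with the action of $\SL_2\times\SL_2$. Then $(G,X)$ is maximal if and only if $W$ is irreducible and $R$ is admissible.
\end{proposition}

\begin{proof}
Here $N=\mu_2$ and $W/N=B$. If $W$ is reducible, then $X=\SL_2\times B\subset Q^3\times B$, and the pair is not maximal. Let $W$ be irreducible. It is not uniruled, so the pair is saturated if and only if $R$ is admissible. Assume this, and apply Proposition~\ref{reduction}.

The diagonal $H$ is a maximal connected subgroup, so all subgroups containing it are reductive. This excludes (V). In case (S), we have $\dim D'>6$, and $D'$ is not of type $A_2$ since it contains $D$. By Lemma~\ref{orbits}, its general orbit is a flag variety $F$. Then $X$ is birational to $F\times B$, with $D$ acting only on $F$. So $W$ is the trivial torsor, a contradiction.
\end{proof}

\begin{proposition}\label{finitestab}
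Let $D/H=\SL_2/\Gamma$ with $\Gamma$ finite. Then $(G,X)$ is maximal if and only if $R$ is admissible and one of the conditions {\rm(a)--(d)} of Theorem~\ref{A}\eqref{A5} holds.
\end{proposition}

\begin{proof}
We have $W/N=B$. If $\Gamma$ is not cyclic, then $(\PP^1)^\Gamma$ is empty, and there is no Borel map. If $\Gamma$ is cyclic of order at least three, then $N=N(T_0)/\Gamma$, and $N/N^\circ$ exchanges the two points of $(\PP^1)^\Gamma$. So there are two Borel maps if $W$ is reducible, and none otherwise. If $|\Gamma|\leq2$, the Borel maps are the $R$-invariant rational sections of $\PP^1\times^NW\to B$. By Lemma~\ref{conic}, there are then at least two of them, or none.

Suppose that there are two Borel maps. They define an equivariant rational map from $X$ to $\SL_2/T_0\subset\PP^1\times\PP^1$. Hence $X=\SL_2\times^{T_0}W_0$, where $R$ acts on the fibre $W_0$. Let $U$ be the upper unipotent subgroup and $P^-$ be the lower Borel subgroup. The map
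\[
\SL_2\longrightarrow(\SL_2/U)\times\PP^1,\qquad g\longmapsto(gU,gP^-)
\]
is birational. It is equivariant for $\SL_2$ on the left and for $T_0$ on the right, with $T_0$ acting trivially on $\PP^1$. So $X$ is birational to a product $X'\times\PP^1$ on which $G$ acts diagonally, with $D$ acting non-trivially on both factors. The product of $\PGL_2$ with the image of $G$ in $\Bir(X')$ is larger than $G$. Thus (c) and (d) are necessary when $\Gamma$ is cyclic.

From now on, assume that there is no Borel map. We claim that no subgroup $\Ga$ or $\Gm$ of $\Bir_N(W)$ commutes with $R$. Such a subgroup acts trivially on $B$, so it embeds in the form of $N$ over $\kk(B)$ obtained by twisting with $W$. This is impossible if $N$ is finite. In case (c), the identity component of this form is a non-split torus of dimension one, so it is impossible again. In case (d), it contradicts Lemma~\ref{conic}. By the claim, $T=1$, and every connected algebraic subgroup commuting with $G$ is an abelian variety. Hence the pair is saturated if and only if $R$ is admissible.

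Assume that $R$ is admissible. If the pair is not maximal, Lemma~\ref{rankone} applies. Its case \eqref{ro2} is excluded since $T=1$, and its case \eqref{ro3} has two-dimensional $D$-orbits. In case \eqref{ro1}, $\Gamma$ is one of the three groups in (b), and $W$ is trivial. Conversely, for these groups and trivial $W$, we have $X\subset F\times B$ for a principal action on $F$, and $G\subsetneq\Aut^\circ(F)\times R$.
\end{proof}

\subsection{Examples of admissible subgroups}\label{examples}

When the quotient is a curve, admissibility is decided by counting multiple fibres.

\begin{lemma}\label{curve}
Let $R\subset\Bir(W)$ be semi-abelian with maximal torus $T$, and let $A=R/T$. Assume that $W/R$ is a curve, with smooth projective model $Q$. Let $\Delta\subset Q$ be the set of points $q$ such that the $A$-torsor $W/T$ has no point over the completion $K_q$ of $\kk(Q)$. Then $\Delta$ is finite, and $R$ is maximal among the semi-abelian subgroups of $\Bir(W)$ if and only if
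\[
2g(Q)-2+|\Delta|>0.
\]
\end{lemma}

\begin{proof}
The torsor is defined over a dense open subset of $Q$, so $\Delta$ is finite. A larger semi-abelian group acts non-trivially on $Q$ by Lemma~\ref{semiabelian}\eqref{sa1}, and it preserves $\Delta$. This is impossible if the inequality holds.

If it fails, then $Q\setminus\Delta$ contains an open subset $Q_0$ that is $\Gm$ or an elliptic curve. The class of $W/T$ comes from $H^1(\kk(Q),A[n])$ for some $n$. The groups $A(K_q)$ are divisible, so the maps $H^1(K_q,A[n])\to H^1(K_q,A)$ are injective. Hence this $A[n]$-torsor is unramified over $Q_0$, and is given by a homomorphism $\pi_1(Q_0)\to A[n]$. As $\pi_1(Q_0)$ is $\widehat{\mathbb Z}$ or $\widehat{\mathbb Z}^2$, the homomorphism lifts to $R[n]$. The resulting $R$-torsor is $R\times^\Phi Q_1$, where $Q_1\to Q_0$ is an isogeny with kernel $\Phi$. It is birational to $W$, because $H^1(\kk(Q),T)=0$. The group $Q_1$ acts on it and enlarges $R$.
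\end{proof}

\begin{example}\label{atiyah}
Let $R$ be an elliptic curve, and let $R[2]$ act faithfully on $\PP^1$. Then $\mathcal A_1=R\times^{R[2]}\PP^1$ is Atiyah's ruled surface of Segre invariant one over $C=R/R[2]$. Here $Q=\PP^1$ and $|\Delta|=3$. So $R$ is admissible, and we recover the maximality of $\Aut^\circ(\mathcal A_1)$ from \cite{FongSurfaces}.
\end{example}

\begin{remark}
Two entries in the list of \cite[Theorem C]{FZ} are not maximal. The first is the case left undecided there: $X=\PP(\mathcal E\oplus\mathcal M)$ over a curve of genus at least two, where $\mathcal E$ is stable of rank two and $\mathcal M$ is a line bundle of the same slope. Here $\Aut^\circ(X)=\Gm$, which lies in a group $\PGL_2$ by Lemma~\ref{semiabelian}\eqref{sa1}.

The second is $X=\mathcal A_1\times_C\mathcal A_1$, where $\Aut^\circ(X)$ is the elliptic curve $R$ of Example~\ref{atiyah}; see also \cite{FongBundles}. As $R$ acts generically freely on $\mathcal A_1$, the first projection is birationally the pullback of $X/R\to\mathcal A_1/R$. This conic bundle has a section, given by the diagonal. So $X$ is $R$-equivariantly birational to $\mathcal A_1\times\PP^1$, and $R\subsetneq R\times\PGL_2$.
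\end{remark}

\section{Proofs of the results}

\begin{proof}[Proof of Theorem~\ref{A}]
The pairs \eqref{A1}--\eqref{A5} are maximal by Propositions~\ref{horomax}, \ref{quadric2}, \ref{quadric3} and~\ref{finitestab}, together with Lemma~\ref{flag}\eqref{flag3}. The pairs \eqref{A7} are maximal by Proposition~\ref{nonreductive}. In \eqref{A6}, the group $M$ has an open orbit $Y$ with $\OO(Y)=\kk$. This follows from Proposition~\ref{radical} if $M$ is not reductive. Otherwise $S_\aff\neq1$, so $m\leq2$, and $Y$ is a point, $\PP^1$, $\PP^2$ or $\PP^1\times\PP^1$ by \cite{Enriques}. Since $S$ is anti-affine, $\OO(X)=\OO(Y)=\kk$, and the pair is maximal by Lemma~\ref{torsor}\eqref{tor2}.

Conversely, let $(G,X)$ be maximal with $r(X)\leq3$. If $G_\aff$ is not reductive, Proposition~\ref{radical} allows us to assume that $X$ is homogeneous with $\OO(X)=\kk$. By Proposition~\ref{nonreductive} and Lemma~\ref{torsor}, the pair is as in \eqref{A6} or \eqref{A7}.

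Assume now that $G=DR$. By Lemma~\ref{flag}, the pair is the product of some $(\Aut^\circ(F),F)$ with a maximal pair in which no simple factor has complete general orbits. It suffices to treat the latter pair. Indeed, the family \eqref{A1} is stable under such products, while $r\geq2$ in \eqref{A3} and $r=3$ in \eqref{A2}, \eqref{A4} and \eqref{A5}.

If $D=1$, then $R$ has no direct factor $\Gm$, since Lemma~\ref{semiabelian}\eqref{sa1} would allow us to replace that factor with $\PGL_2$. So $R$ is admissible, and we get \eqref{A1}. If $D\neq1$, its general orbit $O$ is listed in Lemma~\ref{orbits}\eqref{orb1}--\eqref{orb3}. For $O=\SL_2/N(T_0)\subset\PP^2$ and for $O=\PGL_2\subset\PP^3$, the group $N$ is trivial. Then $X=O\times W$, and $G$ is strictly contained in $\PGL_3\times R$ or $\PGL_4\times R$. The other orbits are covered by Propositions~\ref{horoconverse}, \ref{quadric2}, \ref{quadric3} and~\ref{finitestab}.
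\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
Since $r(X)=1$, only the cases \eqref{A1} and \eqref{A6} of Theorem~\ref{A} occur. Case \eqref{A1} with $F=\PP^1$ gives the first item, and case \eqref{A6} gives the second. It remains to describe the admissible subgroups $R\subset\Bir(X)$.

If $T=1$, then $R$ is admissible if and only if it lies in no larger abelian variety and commutes with no $\Gm$. By Lemma~\ref{conic}, this is the last item.

If $T=\Gm$, then $X/T=B$ and $R/T\subset A$. The extension must be non-split, so $R/T\neq1$, and $Q=X/R$ is a point or a curve. If $Q$ is a point, then $X=R$ and $R/T=A$, and no semi-abelian group is larger. If $Q$ is a curve, Lemma~\ref{curve} gives the same condition for $R\subset\Bir(X)$ as for $R/T\subset\Bir(B)$. So this condition is $R/T=A$. For existence and uniqueness, note that $H^1(\kk(Q),R)\to H^1(\kk(Q),A)$ is bijective, by Hilbert's Theorem~90 and Tsen's theorem.
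\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
As $\Bir^\circ(C)=1$, all the groups are linear, and admissible subgroups are trivial. The cases \eqref{A6} and \eqref{A7} of Theorem~\ref{A} do not occur. In case \eqref{A1}, we have $X=F\times W$ with $W$ not ruled. Since $X$ is ruled and uniruled surfaces are ruled, $W$ is $C$ or a threefold. This gives the items \eqref{C1} and \eqref{C2}. Case \eqref{A2} gives item \eqref{C3}. Case \eqref{A4}, and case \eqref{A3} with a factor $\PP^1$, give item \eqref{C5}, where $\kk(W)=K(\sqrt h)$.

In case \eqref{A3} without a factor $\PP^1$, the surface $W/N$ is ruled over $C$. So $\kk(W)=K(t,\sqrt h)$ with $h\in K[t]$ square-free, and $X=\{x^2-yz=h(t)\}$. If $\deg h=0$, then $\Gm$ acts on $W$ and commutes with $\sigma$, so $R=1$ is not admissible. If $\deg h\in\{1,2\}$, then the generic fibre of $W\dashrightarrow C$ is birational to $\PP^1_K$ by Tsen's theorem. The involution $\sigma$ is conjugate to $z\mapsto f/z$ for some $f\in K^*$ \cite[Lemma 3.9]{FongRuled}. Then (\ref{A3}b) fails, with $W'=\{s^2=f\}$. If $\deg h\geq3$, then $W$ is not uniruled, and all conditions hold. This gives item \eqref{C4}.

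In case \eqref{A5}, Tsen's theorem excludes (d). As $K$ has cohomological dimension one, $H^1(K,N)\to H^1(K,N/N^\circ)$ is bijective \cite[III.2.4]{Serre}. This gives item \eqref{C6}.

It remains to check that these varieties are birational to $C\times\PP^3$. This is clear except in item \eqref{C6}. There, $X$ is birational to the product of $\PP^2$ with the quotient of $X$ by a Borel subgroup. This quotient is a uniruled surface over $C$, so it is birational to $C\times\PP^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
(1) If $G$ had an open orbit, then so would $\Bir^\circ(B)$ on $B$, and $B$ would be birational to an abelian variety. So $L=(G^\circ)_\aff$ is reductive, by Proposition~\ref{radical}. Normal subgroups of $L$ do not vary in families, so $L$ acts faithfully on a general orbit, which has dimension at most $r$. Take a smooth projective equivariant model of this orbit, and a point in it whose stabilizer $P$ is parabolic. A Levi subgroup $L_0$ of $P$ acts faithfully on the tangent space at this point. Hence
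\[
\dim L=\dim L_0+2\dim L/P\leq r^2+2r.
\]
Finally, $G^\circ/L$ is isogenous to a subgroup of $\Bir^\circ(B)$.

(2) The two kinds of pairs are maximal, by Proposition~\ref{horomax} with $F$ a point and by Lemma~\ref{torsor}\eqref{tor2} with $Y$ a point. Conversely, let $(G,X)$ be maximal with $G$ solvable. If $G$ is semi-abelian, it is admissible, as in the proof of Theorem~\ref{A}. Otherwise Proposition~\ref{radical} puts us in the situation of Lemma~\ref{torsor}. The variety $Y$ is homogeneous under a solvable linear group, so it is affine. As $\OO(Y)=\kk$, it is a point. Therefore $G=G_\ant$ acts simply transitively on $X$.
\end{proof}

\end{document}
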